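\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\SS{{\mathbb S}}
\def\bm{\boldsymbol{m}}
\def\tm{\widetilde{\boldsymbol{m}}}
\def\bv{\boldsymbol{v}}
\def\tv{\widetilde{\boldsymbol{v}}}
\def\bw{\boldsymbol{w}}
\def\be{\boldsymbol{e}}
\def\bp{\boldsymbol{p}}
\def\bh{\boldsymbol{h}}
\def\bc{\boldsymbol{c}}
\def\bd{\boldsymbol{d}}
\def\bg{\boldsymbol{f}}
\def\br{\boldsymbol{r}}
\def\bM{\boldsymbol{M}}
\def\bV{\boldsymbol{V}}
\def\bt{\boldsymbol{\tau}}
\def\RR{{\mathcal R}}
\def\TT{{\mathcal T}}
\def\BB{{\mathcal B}}
\def\HH{{\mathcal H}}
\def\EE{{\mathcal E}}
\def\eps{\varepsilon}
\def\cd{\widetilde\nabla}
\def\jt{\langle t\rangle}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\dv{\operatorname{div}}
\def\sech{\operatorname{sech}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
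\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title[Smooth solutions of the LLG equation and the damping]{Global smooth solutions of the LLG equation in 3D with natural boundary conditions: the sharp power of the damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Landau-Lifshitz-Gilbert equation with damping $\alpha\le1$ on a smooth bounded three-dimensional domain with Neumann boundary conditions has a global smooth solution whenever the initial data is within $c\,\alpha^{3/2+\eps}$ of a constant in the maximum norm. The exponent $3/2$ is optimal: for every small $\alpha$, some smooth initial data within $C\alpha^{3/2}$ of a constant leads to blow-up in finite time.
\end{abstract}

\maketitle

\section{Introduction}
The magnetization of a ferromagnet is commonly modelled by the Landau-Lifshitz-Gilbert (LLG) equation. It combines a dispersive precession with a damping whose strength $\alpha$ is small in most materials.

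Weak solutions exist for all times but need not be unique~\cite{AS,Vis}. On bounded 3D domains, strong solutions exist for a short time~\cite{CF} and are as regular as the compatibility conditions allow~\cite{CJ,CW1,CW2}. They can develop singularities. Ding and Wang~\cite{DW07} proved this in dimensions three and four for topologically non-trivial data of small energy; see~\cite{WZZ} for dimension two.

The present paper asks how close to a constant the initial data must be in order to exclude singularities. Feischl and Tran~\cite{FT} obtained solutions in $H^{k,2k}(D_T)$ when the $H^{2k}$-seminorm of the data is below an unspecified bound, which depends on $\alpha$, $T$, and $k$. In the whole space, global solutions are known for data with small gradient in $L^n$~\cite{Mel12} or in a Morrey space~\cite{LLW}. The closest result is due to Guti\'errez and de Laire~\cite{GdL}, who treat data on $\R^n$ that omit a cap of the sphere and are small in BMO. Their smallness bound degenerates as $\alpha\to0$. For the harmonic map heat flow, rough data on bounded domains are studied in~\cite{KL}, and the maximum principle prevents blow-up of data in a small cap~\cite{Jost}. The LLG equation has no such principle: on $\R^3$, its linearization can amplify the maximum norm by a factor of order $\alpha^{-3/2}$, cf.~\cite{GdL}.

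We prove that this factor gives the true threshold for global regularity, up to an arbitrarily small loss in the exponent. No derivative of the data has to be small, and the bound is independent of $T$ and $k$. As far as we know, the lower bound for the threshold is new, and it was not known that data uniformly close to a constant can blow up at all.

For existence, we combine localized energy estimates with the semiclassical Strichartz estimates of Blair, Smith, and Sogge~\cite{BSS}, in the spirit of~\cite{BGT}. For blow-up, we construct a solution that emerges from small waves, disperses again, and in between traces out the non-zero element of $\pi_4(\SS^2)$. Shrinking its initial data to a constant must then produce a singularity. The construction is modelled on the ring solitons of Mikhailov and Yaremchuk~\cite{MY}. A topological argument for one-parameter families of equivariant planar solutions appears in~\cite{vdBW}.

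\section{The Landau-Lifshitz-Gilbert equation}
Let $D\subset\R^3$ be a smooth bounded domain with boundary $\Gamma$, and put $D_T:=(0,T)\times D$. Given $\alpha,C_e>0$, we look for $\bm$ with values in the unit sphere $\SS^2$ such that
\begin{equation}\label{eq:llg}
\bm_t-\alpha\bm\times\bm_t=-C_e\bm\times\Delta\bm\ \text{ in }D_T,\qquad
\partial_n\bm=0\ \text{ on }\Gamma,\qquad \bm(0,\cdot)=\bm^0.
\end{equation}
We always assume $\bm^0\in H^2(D;\SS^2)$ and $\partial_n\bm^0=0$. The lifespan of the unique strong solution is denoted by $T^*$; see Lemma~\ref{lem:local}. We write $\bV_j$ for the polynomial in $\bm^0$ and its derivatives that the equation gives for $\partial_t^j\bm(0)$. As in~\cite{FT}, we use the norm
\[
\|\bm\|_{H^{k,2k}(D_T)}:=\sum_{j=0}^k\|\partial_t^j\bm\|_{L^2(0,T;H^{2k-2j}(D))}.
\]
Moreover, $\|\cdot\|_p$ is the spatial $L^p$-norm, $\|\cdot\|:=\|\cdot\|_2$, and $L^pX$ is the space of $X$-valued $L^p$-functions of time.

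Our main result reads as follows.
\begin{theorem}\label{thm:main}
Let $\be\in\SS^2$ and $\delta:=\|\bm^0-\be\|_\infty$.
\begin{enumerate}
\item For every $\eps>0$ there are $c,C>0$, depending only on $D$ and $\eps$, such that
\[
\delta\le c\min\{1,\alpha\}^{3/2+\eps}
\]
implies $T^*=\infty$. The solution is smooth on $(0,\infty)\times\overline D$, converges exponentially in $H^2(D)$ to a constant, and satisfies
\[
\sup_{t\ge0}\|\bm(t)-\be\|_\infty\le C\min\{1,\alpha\}^{-3/2}\delta.
\]
For $k\ge2$ and $0<T<\infty$, it belongs to $H^{k,2k}(D_T)$ if and only if $\bm^0\in H^{2k-1}(D)$ and $\partial_n\bV_j=0$ for $0\le j\le k-2$. This norm is then bounded in terms of $D$, $\alpha$, $C_e$, $T$, $k$, and an upper bound for $\|\bm^0\|_{H^{2k-1}(D)}$.
\item There are absolute constants $\alpha_0,C_0>0$ such that, for every $\alpha\le\alpha_0$ and every $D$, some $\bm^0$ with $\bm^0-\be\in C_c^\infty(D)$ satisfies
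\[
\delta\le C_0\,\alpha^{3/2}\qquad\text{and}\qquad T^*<\infty.
\]
Its energy $\|\nabla\bm^0\|^2$ can be taken arbitrarily small.
\end{enumerate}
\end{theorem}

Thus the supremum $\delta_*(\alpha)$ of all $\delta$ that guarantee $T^*=\infty$ obeys
\[
\delta_*(\alpha)=\alpha^{3/2+o(1)}\quad\text{as }\alpha\to0.
\]
Part~(i) contains the main theorem of~\cite{FT}. Indeed, a small $H^{2k}$-seminorm makes $\delta$ small, and the boundary conditions imposed there on all derivatives of $\bm^0$ imply $\partial_n\bV_j=0$. We do not know whether $\eps$ can be dropped on every smooth domain. It can be dropped on rectangular boxes; see Remark~\ref{rem:box}.

\section{Auxiliary Results}
We first normalize the equation. With $\bt:=\Delta\bm+|\nabla\bm|^2\bm$, it reads $(1+\alpha^2)\bm_t=C_e(\alpha\bt-\bm\times\bt)$. After replacing $\bm$ by $-\bm$, rescaling time, and rotating, we have $\be=(0,0,1)$ and
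\begin{equation}\label{eq:norm}
\RR(\bm):=\bm_t-a\bt-b\,\bm\times\bt=0,\qquad
a:=\frac{\alpha}{\sqrt{1+\alpha^2}},\quad b:=\sqrt{1-a^2}.
\end{equation}
Note that $|\bm_t|=|\bt|\le|\Delta\bm|$ and $|\nabla\bm|^2\le|\Delta\bm|$. We put $\bv:=\bm-\be$. Since $|\bv|^2=2(1-m_3)$,
\begin{equation}\label{eq:mass}
\tfrac12\partial_t|\bv|^2+am_3|\nabla\bm|^2=-\dv\big(a\nabla m_3+b(\bm\times\nabla\bm)_3\big),
\end{equation}
and the flux on the right is $O(|\bv||\nabla\bv|)$.

Let $\cd$ be the covariant derivative along $\bm$. We identify $\bm\times{}$ with $i$ on tangent vectors and put $z:=a+ib$. Each of $\bp=\bm_t$ and $\bp=\partial_l\bm$ satisfies
\begin{equation}\label{eq:cov}
\cd_t\bp=z\Big(\sum_j\cd_j\cd_j\bp+|\nabla\bm|^2\bp-\sum_j(\bp\cdot\partial_j\bm)\partial_j\bm\Big).
\end{equation}
Let $\Psi\colon\C\cup\{\infty\}\to\SS^2$ be the inverse of the stereographic projection $u=(m_1+im_2)/(1+m_3)$. Then
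\begin{equation}\label{eq:stereo}
\RR(\Psi(u))=d\Psi(u)\big(u_t-z\Delta u-zF(u)\big),\qquad F(u):=-\frac{2\bar u\,\nabla u\cdot\nabla u}{1+|u|^2}.
\end{equation}

The first lemma recalls the local theory from~\cite{CF,CJ}; see also~\cite{CW1,CW2}.
\begin{lemma}\label{lem:local}
Problem~\eqref{eq:llg} has a unique maximal solution in $C([0,T^*);H^2)\cap L^2_{\rm loc}([0,T^*);H^3)$, and $T^*$ is bounded below in terms of $\|\bm^0\|_{H^2}$. If $\bm^0\in H^l(D)$ and $\partial_n\bV_j=0$ whenever $2j+2\le l$, then $\bm\in L^\infty(0,T;H^l)\cap L^2(0,T;H^{l+1})$ for all $T<T^*$.
\end{lemma}
Restarting at suitable positive times shows that $\bm$ is smooth on $(0,T^*)\times\overline D$. On $\R^d$ we use the corresponding fact, valid also for $a=0$~\cite{SSB,DW01}: data with $\bv(0)\in H^\infty:=\bigcap_kH^k$ have a unique solution in this class, which persists while its Sobolev norms stay bounded.

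For $\partial_n\bw=0$, elliptic regularity and interpolation give
\begin{equation}\label{eq:ell}
\|\nabla^2\bw\|\lesssim\|\Delta\bw\|,\qquad
\|\nabla\bw\|_\infty\lesssim\|\Delta\bw\|^{1/2}\|\nabla\Delta\bw\|^{1/2}\lesssim\|\bw\|^{1/6}\|\nabla\Delta\bw\|^{5/6}.
\end{equation}
By scaling, these hold on all dilates $\lambda D$ with the same constants.

The next lemma collects the basic energy estimates.
\begin{lemma}\label{lem:energy}
Let $\bm$ solve~\eqref{eq:norm}, either on $\lambda D$ with $\partial_n\bm=0$ or on $\R^d$.
\begin{enumerate}
\item On $\lambda D$, we have $\frac d{dt}\|\nabla\bm\|^2=-2a\|\bm_t\|^2$ and
\begin{equation}\label{eq:H2}
\frac d{dt}\|\Delta\bm\|^2+a\|\nabla\Delta\bm\|^2\le Ca^{-1}\|\nabla\bm\|_\infty^2\|\Delta\bm\|^2.
\end{equation}
In particular, $T^*<\infty$ implies $\int_0^{T^*}\|\nabla\bm\|_\infty^2\,dt=\infty$.
\item If $\tm$ is $\SS^2$-valued and satisfies the same boundary condition, then
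\begin{equation}\label{eq:diff}
\frac d{dt}\|\bm-\tm\|\le C\big(\|\nabla\bm\|_\infty^2+\|\nabla\tm\|_\infty^2\big)\|\bm-\tm\|+\|\RR(\tm)\|.
\end{equation}
\item On $\R^d$, if $\|\nabla\bm\|_{L^2L^\infty}+\|\nabla\bm\|_{L^\infty L^\infty}\le A$ on $[t_0,t]$, then $\|\bv(t)\|_{H^k}\le C(A,k)\|\bv(t_0)\|_{H^k}$, uniformly in $a\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), test~\eqref{eq:norm} with $\bt$. Then test $\nabla\bm_t=a\nabla\Delta\bm+b\,\bm\times\nabla\Delta\bm+O(|\nabla\bm||\nabla^2\bm|)$ with $\nabla\Delta\bm$ and use~\eqref{eq:ell}.

For (ii), let $\bd:=\bm-\tm$. Since $\bd\cdot\bm=-\bd\cdot\tm=|\bd|^2/2$, integration by parts gives
\[
\frac12\frac d{dt}\|\bd\|^2+a\|\nabla\bd\|^2=\int\frac a2\big(|\nabla\bm|^2+|\nabla\tm|^2\big)|\bd|^2+b\sum_j\det(\bd,\partial_j\bm,\partial_j\tm)-\RR(\tm)\cdot\bd.
\]
The components of the three columns along $\bm$ are $|\bd|^2/2$, $0$, and $\partial_j\tm\cdot\bd$. Hence the determinant is $O(|\bd|^2|\nabla\bm||\nabla\tm|)$.

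Part (iii) is the geometric energy method of~\cite{DW01}. By~\eqref{eq:cov}, $(\cd_t-z\sum_l\cd_l\cd_l)\cd^j\nabla\bm$ is a sum of products of three factors $\cd^{j_s}\nabla\bm$ with $j_1+j_2+j_3=j$. The inequality
\[
\|\cd^{l}\nabla\bm\|_{2j/l}\lesssim\|\nabla\bm\|_\infty^{1-l/j}\|\cd^j\nabla\bm\|^{l/j}
\]
from~\cite[Section~12]{Ham} yields $\frac d{dt}\|\cd^j\nabla\bm\|^2\lesssim\|\nabla\bm\|_\infty^2\|\cd^j\nabla\bm\|^2$. The same inequality shows that $\sum_{j<k}\|\cd^j\nabla\bm\|$ and $\|\nabla\bm\|_{H^{k-1}}$ are equivalent, with constants depending on $\|\nabla\bm\|_\infty$. Finally, (ii) with $\tm=\be$ bounds $\|\bv\|$.
\end{proof}

For fixed damping, these estimates imply stability.
\begin{lemma}\label{lem:stabD}
Fix $a,A,T>0$. Let $\tm\colon[0,T]\times\lambda D\to\SS^2$, $\lambda\ge1$, satisfy $\partial_n\tm=0$ and
\[
\|\Delta\tm\|_{L^\infty L^2}+\|\nabla\Delta\tm\|_{L^2L^2}+\|\Delta\bm^0\|\le A.
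\]
If $\eta:=\|\bm^0-\tm(0)\|+\|\RR(\tm)\|_{L^1L^2}$ is small enough, then $T^*>T$ and $\|\bm-\tm\|_{L^\infty L^\infty}\le C\eta^{1/4}$. The constants are independent of $\lambda$.
\end{lemma}
\begin{proof}
As long as $\|\nabla(\bm-\tm)\|_{L^2L^\infty}\le1$, estimate~\eqref{eq:H2} bounds $\Delta\bm$ in $L^\infty L^2$ and $\nabla\Delta\bm$ in $L^2L^2$, and~\eqref{eq:diff} gives $\|\bm-\tm\|\lesssim\eta$. By~\eqref{eq:ell}, the assumed bound improves to $C\eta^{1/6}$, so it holds on $[0,T]$. Conclude with $\|\bw\|_\infty\lesssim\|\bw\|+\|\bw\|^{1/4}\|\Delta\bw\|^{3/4}$.
\end{proof}

We turn to estimates on $D$ that are uniform in $a$. Let $P_K$, $K=2,4,8,\dots$, be the spectral projection of the Neumann operator $\sqrt{-\Delta}$ onto $[K/2,K)$, and let $P_1$ be the one onto $[0,1)$.
\begin{lemma}\label{lem:strich}
Let $0<\eps<1/6$. If $w_t-z\Delta w=G$ and $\partial_nw=0$ on a time interval of length at most $T$, then
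\begin{multline*}
\|P_Kw\|_{L^2L^\infty}+K^{-1}\|\nabla P_Kw\|_{L^2L^\infty}\\
\le C(D,\eps)K^{1/2}(K^2T)^\eps\Big((1+KT)^{1/2}\|P_Kw\|_{L^\infty L^2}+\|P_KG\|_{L^1L^2}\Big).
\end{multline*}
\end{lemma}
\begin{proof}
Let $1/p=1/2-\eps$, $1/q=\eps$, and $f=P_Kf$. By~\cite[Theorem~2.1]{BSS},
\[
\|e^{it\Delta}f\|_{L^p(0,1/K;L^q(D))}\lesssim K^{3/2-2/p-3/q}\|f\|.
\]
The same holds for $e^{zt\Delta}$. For $b\ge1/2$, write $e^{zt\Delta}=e^{at\Delta}e^{ibt\Delta}$ and note that the heat semigroup contracts $L^q$. For $b<1/2$, use Sobolev's inequality and the exponential decay in $L^2$. The case $K=1$ is trivial. Next, $W^{2,q}$-regularity and interpolation give
\[
\|f\|_\infty+K^{-1}\|\nabla f\|_\infty\lesssim K^{3/q}\big(\|f\|_q+K^{-2}\|\Delta f\|_q\big).
\]
H\"older's inequality in time and Duhamel's formula now prove the claim, without the factor $(1+KT)^{1/2}$, on intervals of length at most $\min\{T,1/K\}$. Sum the squares over $O(1+KT)$ such intervals.
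\end{proof}

For $0<T\le1/a$ with $T<T^*$, we set
\[
N:=(aT)^{-1/2},\qquad R:=\min\{1,(T/a)^{1/2}\},\qquad\kappa:=\delta R^{3/2}.
\]
Here $N$ is the frequency that has survived the damping until time $T$, and $NT=(T/a)^{1/2}$ is the distance travelled at this frequency. Checking the cases $R<1$ and $R=1$, we find
\begin{equation}\label{eq:scales}
1\le R^{-1}\le N,\qquad\kappa N^{3/2}(1+NT)^{1/2}\le2\delta a^{-3/2}.
\end{equation}
We control the solution through the continuous function
\[
Z(T):=\sup_{x_0\in\overline D}\Big(\int_{T/2}^T\big\|(2-|x-x_0|/R)_+\,(|\nabla\bv|+N|\bv|)\big\|_\infty^2\,dt\Big)^{1/2}.
\]
The following lemma is the core of the existence proof.
\begin{lemma}\label{lem:boot}
There is $\eta=\eta(D)\in(0,1)$ with the following property. If $|\bv|\le\eta$ on $D_T$ and $Z\le\eta$ on $(0,T]$, then for $0<\eps<1/6$
\[
\|\bv(T)\|_\infty\le C\delta a^{-3/2},\qquad Z(T)\le C\delta a^{-3/2-3\eps},
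\]
where $C=C(D,\eps)$. If $T=1/a$, then also $\|\bv(T)\|_{H^2}\le C\delta$.
\end{lemma}
\begin{proof}
For $x_0\in\overline D$, choose a cut-off $\chi$ with $\chi=1$ on $B_R(x_0)$, support in $B_{CR}(x_0)$, $\partial_n\chi=0$, and $|\nabla^j\chi|\lesssim R^{-j}$. For small $R$ this is done in boundary normal coordinates; otherwise we take $\chi=1$. In both cases,
\[
|\nabla\chi|^2\lesssim a/T,\qquad|\nabla^j\chi|\lesssim N^{j-2}/T\quad(j\ge1).
\]
Put $[f]:=\sup_{x_0}\|f\|_{L^2(D\cap B_R(x_0))}$. Let $g(t)$ be the maximum of $|\nabla\bv|+N|\bv|$ on $B_{C'R}(x_0)$, with a large fixed $C'$. A finite covering shows $\int_{T/4}^Tg^2\,dt\lesssim\eta^2$.

\emph{Step 1: Elliptic estimates.} Let $S:=\sum_{j\le3}N^{-j}[\nabla^j\bv]$. The Gagliardo--Nirenberg inequalities, applied to cut-offs of $\bv$, give
\begin{equation}\label{eq:GN}
\big[|\nabla\bv|^2\big]\lesssim\eta N^2S,\qquad\big[|\nabla\bv||\nabla^2\bv|\big]\lesssim\eta N^3S,\qquad\big\||\nabla^2\bv|^2\big\|_{L^2(\operatorname{supp}\chi)}\lesssim gN^3S.
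\end{equation}
Put $(\bg_0,\bg_1,\bg_2,\bg_3):=(\bv,\nabla\bm,\bm_t,\cd\bm_t)$. Then $|\Delta\bv|\le|\bg_2|+|\nabla\bv|^2$ and $|\nabla\Delta\bv|\lesssim|\bg_3|+|\nabla\bv||\nabla^2\bv|$. Elliptic regularity for $\chi\bv$ and~\eqref{eq:GN} yield, for small $\eta$,
\begin{equation}\label{eq:S}
S\lesssim\sum_{j\le3}N^{-j}[\bg_j].
\end{equation}

\emph{Step 2: Energy estimates.} Let $\EE_j:=N^{-2j}\int\chi^2|\bg_j|^2$, and note that $aN^2=1/T$. Testing~\eqref{eq:mass} with $\chi^2$ and using $m_3\ge1/2$, we get
\[
\EE_0'+\frac cT\EE_1\le\frac CT[\bv]^2.
\]
Gronwall's inequality gives $[\bv]\lesssim\kappa$ on $[0,T]$. We claim that, with $\EE_4:=0$,
\begin{equation}\label{eq:Ej}
\EE_j'+\frac cT\EE_{j+1}\le C\Big(\frac1T+g^2\Big)\sum_{l\le j}N^{-2l}[\bg_l]^2,\qquad j=1,2,3.
\end{equation}
For $j=1$, test~\eqref{eq:norm} with $\chi^2\bt$. For $j=2$, test~\eqref{eq:cov} for $\bp=\bm_t$ with $\chi^2\bp$. For $j=3$, apply $\cd$ to~\eqref{eq:cov}, test with $\chi^2\cd\bp$, and integrate by parts in the term of highest order only. No boundary terms occur, because $\partial_n\bm=0$ and $\cd_n\bp=0$. The terms containing $\nabla\chi$ are absorbed by the dissipation, at the cost of $Ca^{-1}|\nabla\chi|^2|\bg_j|^2\lesssim|\bg_j|^2/T$. The remaining terms are $O(\chi^2g^2|\bp|^2)$ for $j=2$. For $j=3$, including the commutator $[\cd_t,\cd]$, they are
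\[
O\big(\chi^2(g^2|\cd\bp|+g|\nabla^2\bv|^2)|\cd\bp|\big).
\]
Hence~\eqref{eq:Ej} follows from~\eqref{eq:GN} and~\eqref{eq:S}.

On $[T/4,T]$, put $\EE:=\sum_{j\le3}c_j(t/T-1/4)^j\EE_j$ with constants $1=c_0\gg c_1\gg c_2\gg c_3>0$. Let $\EE^*(t)$ be its supremum over $x_0$ and $[T/4,t]$. Then $\EE'\le C(T^{-1}+g^2)\EE^*$, so
\[
\EE^*(t)\le C\kappa^2+\frac CT\int_{T/4}^t\EE^*+C\eta^2\EE^*(t).
\]
For small $\eta$, we conclude that $S\lesssim\kappa$ on $[T/2,T]$. This gives the $H^2$-bound for $T=1/a$. It also gives $\|\chi\bv\|_\infty\lesssim\|\chi\bv\|^{1/4}\|\chi\bv\|_{H^2}^{3/4}\lesssim\kappa N^{3/2}\lesssim\delta a^{-3/2}$.

\emph{Step 3: Dispersion.} We work on $[T/2,T]$ with $u=\Psi^{-1}(\bm)$ and $w:=\chi u$. Then $\partial_nw=0$, $\|w\|_{H^j}\lesssim\kappa N^j$ for $j\le3$, and
\[
w_t-z\Delta w=G:=z\big(\chi F(u)-2\nabla\chi\cdot\nabla u-u\Delta\chi\big).
\]
The product rule, $|u|\lesssim g/N$, and~\eqref{eq:GN} show that $\|G\|_{H^j}\lesssim(g^2+T^{-1})\kappa N^j$ for $j\le2$. Green's formula and the trace inequality $\|f\|_{L^2(\Gamma)}^2\lesssim\|f\|\|f\|_{H^1}$ give
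\[
\|P_KG\|\lesssim K^{-2}\|G\|_{H^2}+K^{-3/2}\|G\|_{H^1}^{1/2}\|G\|_{H^2}^{1/2}.
\]
With $\omega:=K/N$, we therefore have
\begin{equation}\label{eq:freq}
\|P_Kw\|_{L^\infty L^2}\lesssim\kappa(1+\omega)^{-3},\qquad\|P_KG\|_{L^1L^2}\lesssim\kappa(1+\omega)^{-3/2}.
\end{equation}
Let $Z_K:=\|\nabla P_Kw\|_{L^2L^\infty}+N\|P_Kw\|_{L^2L^\infty}$. Since $K^2T=\omega^2/a$, Lemma~\ref{lem:strich} and~\eqref{eq:scales} imply
\[
Z_K\lesssim\delta a^{-3/2-\eps}\,\omega^{1/2+2\eps}(1+\omega)^{-1/2}.
\]
We use this for $\omega\le1/a$. For $\omega>1/a$, Sobolev's inequality gives $Z_K\lesssim T^{1/2}K^{5/2}\kappa\omega^{-3}=\kappa N^{3/2}(a\omega)^{-1/2}$. Summing over $K$ and using a finite covering, we obtain the bound for $Z(T)$.
\end{proof}

The remaining lemmas prepare the proof of blow-up. The first is a small-energy estimate of the kind found in~\cite{Mel05,Mos,DW07}. We prove the version that we need. Let $Q_r:=(-r^2,0]\times B_r$ and $\Phi(r):=r^{-3}\int_{Q_r}|\nabla\bm|^2$.
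\begin{lemma}\label{lem:epsreg}
Fix $a>0$. If $\bm$ is a smooth solution on $Q_1$ and $\Phi(1)$ is small enough, then $\bm(0,0)$ is within $C\Phi(1)^{1/2}$ of the mean of $\bm$ over $Q_{1/2}$.
\end{lemma}
\begin{proof}
Testing~\eqref{eq:norm} with a cut-off times $\bt$ gives
\begin{equation}\label{eq:locen}
\sup_{-1/4<t\le0}\int_{B_{1/2}}|\nabla\bm|^2+\int_{Q_{1/2}}|\bm_t|^2\lesssim\Phi(1).
\end{equation}
By scaling and Poincar\'e's inequality, it suffices to find a fixed $\theta$ with $\Phi(\theta)\le\Phi(1)/2$ for small $\Phi(1)$, and to iterate.

First fix a time at which $E:=\int_{B_{1/2}}(|\nabla\bm|^2+|\bt|^2)$ is small. For $x\in B_{1/4}$ and $r\le1/4$, let $\phi(r):=r^{-1}\int_{B_r(x)}|\nabla\bm|^2$. Pohozaev's identity gives $(\sqrt\phi)'\ge-(E/r)^{1/2}$, so $\phi\lesssim E$. We use Hedberg's inequality
\[
\|f\|_4^4\lesssim\|\nabla f\|^2\sup_{x,r}r^{-1}\int_{B_r(x)}|f|^2.
\]
It follows by comparing $f(x)$ with its mean on $B_r(x)$, optimizing in $r$, and applying the maximal theorem. We apply it to cut-offs of $\nabla\bm$. Since $|\Delta\bm|^2=|\bt|^2+|\nabla\bm|^4$, for $B_{4r}(x)\subset B_{1/4}$ we get
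\[
r^2\int_{B_r(x)}|\nabla^2\bm|^2\lesssim E+Er^2\int_{B_{2r}(x)}|\nabla^2\bm|^2.
\]
Cover $B_{2r}(x)$ by balls of radius $r/2$, take the supremum over $x$ and $r$, and absorb. This shows $\int_{B_{1/16}}|\nabla^2\bm|^2\lesssim E$.

Now take solutions $\bm_j$ with $0<\Phi_j(1)\to0$ and means $\bc_j$ over $Q_{1/2}$. Put $\bw_j:=(\bm_j-\bc_j)/\Phi_j(1)^{1/2}$. By~\eqref{eq:locen}, a subsequence converges in $L^2(Q_{1/2})$ to a solution of $\bw_t=a\Delta\bw+b\,\bc\times\Delta\bw$ with $|\bc|=1$. Hence $|\nabla\bw|\le C(a)$ on $Q_{1/16}$. For any $A$ and large $j$, the previous paragraph bounds $\|\bw_j(t)\|_{H^2(B_{1/16})}^2$ by $CA$ outside a set of times of measure $C/A$. Interpolation and~\eqref{eq:locen} then give $\nabla\bw_j\to\nabla\bw$ in $L^2(Q_{1/16})$. Thus $\limsup\Phi_j(\theta)/\Phi_j(1)\le C\theta^2$, which is less than $1/2$ for a fixed small $\theta$.
\end{proof}

We next construct a planar solution without damping: a thin ring that contracts, turns over, and expands again. Let $O_\phi$ be the rotation by the angle $\phi$ about $\be$, let $(r,\phi)$ be polar coordinates on $\R^2$, and put $\jt:=(1+t^2)^{1/2}$.
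\begin{lemma}\label{lem:plane}
There is a smooth solution $\bM=O_{3\phi}\bh(t,r)$ of $\bM_t=\bM\times\Delta\bM$ on $\R\times\R^2$ with the following properties.
\begin{enumerate}
\item $\|\nabla\bM\|_\infty\lesssim\jt^{-1}$, and $\|(1+|x|/\jt)^l\,\nabla^j(\bM-\be)\|\le C_{j,l}$ for all $j,l\ge0$.
\item The map $\bh\colon\R\times[0,\infty)\to\SS^2$ equals $\be$ at $r=0$, tends to $\be$ at infinity, and has degree $\pm1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y_0$ be large. We take $\bh(0,r)=(\sin\vartheta,0,\cos\vartheta)$ with
\[
\vartheta(r)=4\arctan e^{Y_0(r-Y_0)/2},
\]
smoothly cut off in $1\le|r-Y_0|\le2$ to the values $0$ and $2\pi$. By uniqueness, the local solution has the stated form. Smoothness forces $\bh-\be=O(r^3)$ at $r=0$.

On any time interval on which all $H^k$-norms of $\bv=\bM-\be$ are bounded, the weighted bounds in~(i) hold. Indeed, let $A(\rho):=\sup_{|t'|\le|t|}\|\bv(t')\|_{L^2(|x|>\rho)}$. For $\rho\ge Y_0+2$, identity~\eqref{eq:mass} and interpolation give $A(2\rho)^2\lesssim_k|t|\rho^{-1}A(\rho)^{2-1/k}$ for every $k$. Iteration yields $A(\rho)\lesssim_l(\jt/\rho)^l$ for every $l$, and derivatives follow by interpolation. In particular, all integrations by parts below are justified.

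\emph{Step 1: A scalar equation.} We use the generalized Hasimoto transform of~\cite{CSU,GKT}. Choose a unit tangent field $\bg$ along $\bh$ with $\cd_r\bg=0$ and $\bg(t,0)=(1,0,0)$. Let $\psi$, $p$, $\nu$ be the complex coordinates, relative to $\bg$, of $\bh_r$, $\bh_t$, and the tangential part of $\be$. Write $\cd_t\bg=iS\bg$, and put
\[
\zeta:=3\nu/r,\qquad q:=\psi-\zeta.
\]
Then $|\nabla\bM|^2=|\psi|^2+|\zeta|^2$ and
\begin{gather*}
\nu_r=-h_3\psi,\qquad\partial_rh_3=\Re(\psi\bar\nu),\qquad(\partial_t+iS)\psi=p_r,\qquad(\partial_t+iS)\nu=-h_3p,\\
p=i\Big(\psi_r+\frac\psi r+\frac{9h_3\nu}{r^2}\Big)=i\Big(q_r+\frac{1-3h_3}rq\Big),\\
-S_r=\Im(\bar\psi p)=\frac12\partial_r\big(|\psi|^2-|\zeta|^2\big)+\frac{|\psi|^2-|\zeta|^2}r.
\end{gather*}
Inserting the formula for $p$ into $(\partial_t+iS)q=p_r+3h_3p/r$, we find
\[
iq_t+q_{rr}+\frac{q_r}r=\Big(S+\frac{(1-3h_3)^2}{r^2}+\frac{3\partial_rh_3}r\Big)q=\Big(\frac4{r^2}-\frac{|q|^2}2+W\Big)q,
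\]
where, up to a real function of $t$,
\[
W=\frac{6(1-h_3)}{r^2}+\int_r^\infty\big(|q|^2+2\Re(q\bar\zeta)\big)\frac{dr'}{r'}.
\]
Write $h_3=\cos\theta$ with $\theta\in[0,\pi]$. Since $\partial_rh_3=\Re(q\bar\nu)+3|\nu|^2/r$ and $|\nu|=\sin\theta$, we have $\theta_r\le|q|$. Hence $\theta\le\int_0^r|q|$.

We now apply the lens transform
\[
t=\tan s,\qquad r=\jt y,\qquad q=\jt^{-1}e^{ity^2/4}Q(s,y),\qquad w:=y^{1/2}Q.
\]
With $\varrho:=|w|^2$, it gives for $|s|<\pi/2$ and $y>0$
\begin{equation}\label{eq:w}
iw_s+w_{yy}=Vw,\qquad V=\frac{y^2}4+\frac{15}{4y^2}-\frac\varrho{2y}+\widetilde W,\qquad\widetilde W_y=-\frac\varrho{y^2}+E.
\end{equation}
Here $V$ is real, $w=O(y^{5/2})$ at $y=0$, and
\begin{equation}\label{eq:E}
|E|\lesssim\frac{\theta|Q|}{y^2}+\frac{\theta^2}{y^3},\qquad\theta\le\min\Big\{\pi,\int_0^y|Q|\Big\}.
\end{equation}
In Steps 2--4, norms and integrals refer to $dy$ on $(0,\infty)$.

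\emph{Step 2: The distance from a soliton.} With $j:=\Im(\bar ww_y)$ we have $\varrho_s=-2j_y$, so $4Y^2:=\int\varrho$ is constant. Define
\begin{gather*}
\xi:=y-Y,\qquad\mu:=\int_0^y\varrho-2Y^2,\qquad\BB:=w_y+\frac{\mu w}{4Y},\qquad X:=\|\BB\|^2+\|\xi w\|^2,\\
\varrho_*:=Y^3-\frac{\mu^2}{4Y},\qquad\sigma:=\varrho-\varrho_*.
\end{gather*}
Then $|\mu|\le2Y^2$, $j=\Im(\bar w\BB)$, $\sigma_y=2\Re(\bar w\BB)$, and $\sigma=0$ at $y=0$. Thus
\begin{equation}\label{eq:sigma}
|j|\le|w||\BB|,\qquad|\sigma|\le4Y\|\BB\|.
\end{equation}
At $s=0$ we have $q=\vartheta'+3r^{-1}\sin\vartheta$. In the variable $x=Y_0(y-Y_0)$, this means $w=Y_0^{3/2}(\sech(x/2)+O(Y_0^{-2}))$, with the error measured in $H^1(dx)\cap L^2(x^2dx)$. It follows that $Y=Y_0+O(Y_0^{-1})$ and $\mu=2Y_0^2\tanh(x/2)+O(1)$. The leading terms of $\BB$ cancel, and $X(0)=O(1)$ uniformly in $Y_0$.

Suppose that $X\le X^*$ on an interval $I\ni0$, where $X^*$ is a constant to be chosen and $Y$ is large in terms of $X^*$. Below, $C$ is absolute, and $o(1)$ refers to $Y\to\infty$ with $X^*$ fixed. By~\eqref{eq:sigma} and~\eqref{eq:E},
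\begin{equation}\label{eq:outer}
\varrho\le2Y^3,\qquad|Q|\le2Y,\qquad|E|\le C/Y\qquad\text{for }y\ge Y/2.
\end{equation}
In $L^2(0,Y/2)$, the norms of $w$ and $w_y$ are at most $2\sqrt X/Y$ and $2\sqrt X$, respectively. Therefore, using also Hardy's inequality,
\begin{equation}\label{eq:inner}
|Q|^2\le4X,\quad|E|+\frac\varrho{y^2}\le\frac{CX}y\quad\text{for }y\le Y/2,\qquad\Xi:=\Big\|\frac wy\Big\|_{L^2(0,Y/2)}\le4\sqrt X.
\end{equation}
For a cut-off $\chi\ge0$ equal to $1$ on $[0,1]$ and supported in $[0,2)$, the Morawetz identity reads
\[
\frac d{ds}\int\chi j=\int2\chi'|w_y|^2-\tfrac12\chi'''\varrho-\chi V_y\varrho.
\]
The right-hand side contains $\frac{15}2\int\chi\varrho/y^3$. By~\eqref{eq:inner}, all other terms, as well as $\int\chi j$, are bounded by $C(X^*)$. Hence $\int_I\int_0^1\varrho/y^3\le C(X^*)$. Splitting $\Xi^2$ at $y=Y^{-1/2}$, we obtain
\begin{equation}\label{eq:Xi}
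\int_I\Xi^2\,ds\le C(X^*)(Y^{-1/2}+Y^{-1})=o(1).
\end{equation}

\emph{Step 3: A Lyapunov functional.} Let
\[
\HH:=\int\Big(|w_y|^2+\Big(\frac{y^2}4+\frac{15}{4y^2}\Big)\varrho-\frac{\varrho^2}{4y}-\frac{\xi\varrho_*\varrho}{Y^2}+14\xi^2\varrho\Big)-\frac23Y^4.
\]
We use $\|\BB\|^2=\int(|w_y|^2-\varrho^2/(4Y))+Y^4/3$ and $Y^{-1}-y^{-1}=Y^{-2}(\xi-\xi^2/y)$ to rewrite this as
\[
\HH=\|\BB\|^2+\frac{57}4\|\xi w\|^2+\frac{15}4\int\frac\varrho{y^2}-\int\frac{\xi^2\varrho^2}{4Y^2y}+\Lambda,\qquad
\Lambda:=\int\frac{\xi\varrho\,(2Y^3-3\varrho_*+\sigma)}{4Y^2}.
\]
Now $(\mu\varrho)_y=\varrho(3\varrho_*-2Y^3+\sigma)+\mu\sigma_y$, and $\int\xi(\mu\varrho)_y=-\int\mu\mu_y=0$. Consequently,
\[
|\Lambda|=\frac1{4Y^2}\Big|\int\xi(2\varrho\sigma+\mu\sigma_y)\Big|\le5\|\BB\|\|\xi w\|.
\]
Since $\varrho/y\le4Y^2$ everywhere, we conclude that $X/2\le\HH\le C(1+X)$.

From~\eqref{eq:w} and $\partial_s(\varrho_*\varrho)=-2\partial_y(\varrho_*j)$ we compute
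\[
\HH'=\frac2{Y^2}\int\sigma j+2\int\Big(\frac1{y^2}-\frac1{Y^2}\Big)\varrho j-2\int Ej+56\int\xi j.
\]
By~\eqref{eq:sigma}, the first and last terms are $O(X)$. By~\eqref{eq:outer}, the region $y\ge Y/2$ contributes $O(1+X)$ to the other two. By~\eqref{eq:inner}, the region $y\le Y/2$ contributes $O(X^{3/2}\Xi)$. Gronwall's inequality and~\eqref{eq:Xi} give $X\le C_1+o(1)$ on $I$, with an absolute constant $C_1\ge X(0)$.

We choose $X^*=2C_1$. By continuity, $X\le X^*$ as long as the solution exists. Then $|q|\le2Y\jt^{-1}$ and $|\zeta|\le3\theta/r\le3\|q\|_\infty$. This is the gradient bound in~(i). Lemma~\ref{lem:energy}~(iii) now gives global existence and uniform $H^k$-bounds, which proves~(i).

\emph{Step 4: The degree.} By (i) and interpolation, $\bh\to\be$ at infinity. Moreover, $\int_0^\infty|\bh-\be||\bh_r|\,dr\to0$ as $|t|\to\infty$, as one sees by splitting at $r=|t|$. The degree can therefore be computed from the area form $\bh\cdot(\bh_r\times\bh_t)=\Im(\bar\psi p)$. By Step~1,
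\[
\pm4\pi\deg\bh=\int_\R\int_0^\infty\big(|q|^2+2\Re(q\bar\zeta)\big)\frac{dr}r\,dt
=\int_{-\pi/2}^{\pi/2}\int\Big(\frac\varrho{y^2}+O\Big(\frac{|Q|\theta}{y^2}\Big)\Big)\,dy\,ds.
\]
By Hardy's inequality and~\eqref{eq:E}, the region $y\le Y/2$ contributes $O(\Xi^2)$ to the inner integral. The region $y\ge Y/2$ contributes $4+o(1)$, because $\int\varrho=4Y^2$ and $\|\xi w\|^2\le X^*$. In view of~\eqref{eq:Xi}, the total is $4\pi+o(1)$. Fixing a large $Y_0$ proves~(ii).
\end{proof}

To carry this solution over to three dimensions and positive damping, we need a perturbation lemma that is uniform in $a$ and in time. Let $\|\cdot\|_{\mathcal X}$ be the maximum of the norms of $L^2W^{1,\infty}$ and $L^\infty W^{1,\infty}$.
\begin{lemma}\label{lem:stabR}
Let $k=200$, $0<a\le1/2$, $A\ge1$, and $L\ge L_0(A)$. Let $I$ be an interval with initial point $t_0$. Assume that $\tm=\be+\tv\colon I\times\R^3\to\SS^2$ and $\bv(t_0)\in H^\infty$ satisfy $\|\tv\|_{\mathcal X}\le A$ and
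\begin{align*}
\|\bv(t_0)\|_{H^k}+\|\tv\|_{L^\infty H^k}+\|\RR(\tm)\|_{L^1H^k}&\le AL,\\
\|\bv(t_0)-\tv(t_0)\|+\|\RR(\tm)\|_{L^1L^2}&\le AL^{-1/25}.
\end{align*}
Then $\bm$ exists on $I$, and
\[
\|\bv\|_{L^\infty H^k}\le C(A)L,\qquad\|\bv-\tv\|_{L^\infty L^2}\le C(A)L^{-1/25},\qquad\|\bv-\tv\|_{\mathcal X}\le C(A)L^{-1/100}.
\]
\end{lemma}
\begin{proof}
As long as $\|\bv\|_{\mathcal X}\le A+1$, the first two bounds follow from Lemma~\ref{lem:energy}. By continuity, it suffices to deduce the third. Interpolation bounds $\bv-\tv$ in $L^\infty H^3\subset L^\infty W^{1,\infty}$, and $\RR(\tm)$ in $L^1H^2$, by $CL^{-1/100}$. Since $v_3=-|\bv|^2/2$, this also bounds $v_3-\tilde v_3$ in $L^2W^{1,\infty}$.

The function $u:=v_1+iv_2$ solves
\[
u_t-z\Delta u=G(\bv):=a|\nabla\bv|^2u+\frac{ib}2\dv\big(u\nabla|\bv|^2-|\bv|^2\nabla u\big).
\]
The same holds for $\tv$, up to the residual. Because $G$ is cubic,
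\[
\|G(\bv)-G(\tv)\|_{L^1H^{-1}}\lesssim\|\bv-\tv\|_{L^\infty H^1},\qquad\|G(\bv)-G(\tv)\|_{L^1H^{k-2}}\lesssim L.
\]
Interpolation bounds this difference in $L^1H^2$ by $CL^{-1/25+(26/25)(4/k)}\le CL^{-1/100}$. The endpoint Strichartz estimate~\cite{KT} and $W^{2,6}\subset W^{1,\infty}$ give $\|e^{zt\Delta}f\|_{L^2W^{1,\infty}}\lesssim\|f\|_{H^2}$, uniformly in $a\le1/2$. Duhamel's formula completes the proof.
\end{proof}

\begin{definition}
A continuous map from a cylinder $[t_0,t_1]\times\overline B\subset\R^4$ to $\SS^2$ that sends the boundary into the open upper hemisphere $\SS^2_+$ defines an element of $\pi_4(\SS^2,\SS^2_+)\cong\pi_4(\SS^2)\cong\mathbb Z/2$. We call the map \emph{essential} if this element is non-zero.
\end{definition}
This property is invariant under homotopies of such maps. It is also unchanged if the cylinder is enlarged by a region that is mapped into $\SS^2_+$.

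The last lemma bends the planar solution into a large twisted ring.
\begin{lemma}\label{lem:ring}
There are $a_0,C_0>0$ such that, for $0<a\le a_0$, equation~\eqref{eq:norm} has a solution on $[0,\infty)\times\R^3$ with $\bv\in C([0,\infty);H^\infty)\cap L^2(0,\infty;L^\infty)$ and the following properties:
\begin{enumerate}
\item $\|\bv(0)\|_\infty\le C_0a^{3/2}$;
\item $|\bv|\le1/4$ outside a compact subset of $(0,\infty)\times\R^3$;
\item $\bm$ is essential on every large cylinder $[0,T]\times\overline B$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: Planar asymptotics.} Let $U:=\Psi^{-1}(\bM)$ and $\eps:=1/500$. Fix $T_0$ such that $|U|\le1/2$ for $|t|\ge T_0$. For such $t$, Lemma~\ref{lem:plane}~(i) gives $\|F(U)\|\lesssim t^{-2}$. By interpolation,
\[
\|(1+|x|/|t|)^l\nabla^jF(U)\|\lesssim_{j,l}|t|^{-2+\eps}.
\]
The profile $f(t):=e^{-it\Delta}U(t)$ satisfies $f_t=ie^{-it\Delta}F(U)$. We use $xe^{-it\Delta}=e^{-it\Delta}(x+2it\nabla)$ and the planar inequality $\|g\|_1^2\lesssim\|g\|\,\||x|^2g\|$ to get $\|\nabla^jf_t\|_1\lesssim|t|^{-1+\eps}$. Therefore
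\begin{equation}\label{eq:profile}
\|f(t)\|_{W^{j,1}}\lesssim_j|t|^\eps,\qquad\|U(t)\|_{W^{j,\infty}}\lesssim_j|t|^{-1+\eps}.
\end{equation}

\emph{Step 2: The approximate solution.} Let $L$ be large, $T_1:=L^{99/100}$, and $a\le L^{-2}$. Let $\ell$ be an odd integer with $|\ell-L^{1/5}|\le1$. In cylindrical coordinates $(\rho,\varphi,x_3)$, put $x':=(\rho-L,x_3)$ and
\[
\TT g(x):=e^{i\ell\varphi}(L/\rho)^{1/2}\chi(x'/L)\,g(x'),
\]
where the cut-off $\chi$ equals $1$ on $B_{1/4}$ and is supported in $B_{1/2}$. Then $\|\TT g\|_{H^j}\lesssim L^{1/2}\|g\|_{H^j}$, and
\begin{equation}\label{eq:comm}
\Delta\TT g-\TT\Delta g=(\tfrac14-\ell^2)\rho^{-2}\TT g\qquad\text{where }|x'|<L/4.
\end{equation}
With $g_\pm:=\TT f(\pm T_1)$ and $t_0:=-1/(aL)$, we define $\tm:=\Psi(\tilde u)$ by
\[
\tilde u(t):=\begin{cases}e^{it\Delta}g_-,&t_0\le t<-T_1,\\ \TT U(t),&|t|\le T_1,\\ e^{z(t-T_1)\Delta}e^{iT_1\Delta}g_+,&t>T_1.\end{cases}
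\]
This map is smooth also where $U=\infty$, because multiplication by a non-zero number is a diffeomorphism of the Riemann sphere. We verify the bounds on $\tm$ in Lemma~\ref{lem:stabR} on each of the three intervals, with $A$ independent of $L$ and $a$.

\emph{Step 3: The middle interval.} For $|t|\le T_1$, both $U(t)$ and $e^{it\Delta}f(\pm T_1)$ are $O(L^{-n})$ for every $n$, in all Sobolev norms on $\{|x'|\ge L/8\}$. This follows from Lemma~\ref{lem:plane}~(i). Thus the cut-off causes negligible errors. The bounds on $\tv$ in $\mathcal X$ and $L^\infty H^k$ follow from that lemma and~\eqref{eq:profile}. The damping changes the residual by $O(aT_1L^{1/2})=O(L^{-1/2})$ in $L^1H^k$, so we may compute with $a=0$.

For $|t|\le T_0$, the map $O_{-\ell\varphi}\tm$ and its time derivative differ from $\bM$ and $\bM_t$ by $O(1/L)$ in every Schwartz seminorm. The additional terms of the three-dimensional Laplacian have coefficients $O(1/L)$. Hence the residual is $O(L^{-1/2})$ in $H^k$.

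For $T_0\le|t|\le T_1$, we use~\eqref{eq:stereo}. The term~\eqref{eq:comm} contributes $O(\ell^2L^{-3/2}T_1)=O(L^{-1/10})$ in $L^1H^k$. Where $|x'|<L/4$, we have
\[
|F(\TT U)-\TT F(U)|\lesssim L^{-1}(1+|x'|)(|U|+|\nabla U|)^3.
\]
By~\eqref{eq:profile}, the $L^2(\R^3)$-norm of this is $O(L^{-1/2}|t|^{-1+2\eps})$, and its time integral is $O(L^{-1/2+2\eps})$. Both $F(\TT U)$ and $\TT F(U)$ are $O(L^{1/2})$ in $L^1H^k$. The factor $d\Psi(\tilde u)$ costs at most another $L^{1/2}$ in $H^k$. This proves the required bounds.

Finally, Duhamel's formula and~\eqref{eq:comm} show that the jumps of $\tilde u$ at $\pm T_1$ are $O(L^{-1/10})$ in $L^2$.

\emph{Step 4: The outer intervals.} On functions with angular dependence $e^{i\ell\varphi}$, the planar propagator has a kernel of modulus $|2t|^{-1}|J_\ell(\rho\rho'/2t)|$ with respect to $\rho'd\rho'$. The Bessel function satisfies~\cite{Lan,Kra}
\[
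|J_\ell(s)|\lesssim\min\big\{\ell^{-1/3},\,|s^2-\ell^2+\tfrac14|^{-1/4}\big\},\qquad\text{so}\qquad\|J_\ell\|_{L^6(s\,ds)}\lesssim\ell^{-1/9}.
\]
In $x_3$ we use the dispersive bounds $|t|^{-1/2}$ from $L^1$ to $L^\infty$ and $|t|^{-1/3}$ from $L^{6/5}$ to $L^6$. The functions $g_\pm$ are supported where $\rho\simeq L$, and their derivatives have angular modes $\ell$ and $\ell\pm1$. Minkowski's inequality and~\eqref{eq:profile} therefore give
\begin{equation}\label{eq:disp}
\|e^{it\Delta}g_\pm\|_{W^{1,\infty}}\lesssim|t|^{-3/2}L^{1+\eps}\ell^{-1/3},\qquad
\|e^{it\Delta}g_\pm\|_{W^{1,6}}\lesssim|t|^{-1}L^{2/3+\eps}\ell^{-1/9}.
\end{equation}
The heat semigroup contracts these norms, so $\tilde u$ obeys the same bounds for $|t|>T_1$. On these intervals, $\|\tilde u\|_{\mathcal X}\to0$ as $L\to\infty$, and $\|F(\tilde u)\|_{L^1H^k}\lesssim L^{1/2}$. Moreover,
\[
\|F(\tilde u)\|_{L^1L^2}\lesssim\int_{|t|>T_1}\|\tilde u\|_{W^{1,6}}^3\,dt\lesssim L^{2+3\eps}T_1^{-2}\ell^{-1/3}\lesssim L^{-1/25}.
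\]
On the left interval there is the further residual $(i-z)\Delta\tilde u$. Its $L^1H^k$-norm is $O(a|t_0|L^{1/2})=O(L^{-1/2})$.

We start from $\bm(t_0):=\tm(t_0)$, apply Lemma~\ref{lem:stabR} three times, and fix $L$ so large that $\|\bm-\tm\|_{\mathcal X}$ is small. After a shift in time, this gives the solution and~(ii). Estimate~\eqref{eq:disp} at $t_0=-1/(aL)$ gives~(i).

\emph{Step 5: The homotopy class.} By Lemma~\ref{lem:plane}~(ii) and Hopf's theorem, we can deform $\bh$ to a map $\bh_1$ that equals $\be$ outside a compact subset of the open half-plane and attains $-\be$ exactly once, transversally. For large $L$, the maps $\bm$ and $\tm|_{|t|\le T_1}$ have the same class as $O_{\ell\varphi+3\phi}\bh_1(t,|x'|)$, where $\phi$ is the polar angle of $x'$.

The preimage of $-\be$ under the last map is a torus of revolution in a hyperplane $\{t=\text{const}\}$. By Pontryagin's theorem~\cite{Pon}, the class in $\pi_4(\SS^2)$ is the Arf invariant of the quadratic form defined by the normal framing of this torus. For the framing $(\partial_t,\partial_{|x'|})$, the form vanishes on the meridian and on the longitude, since each bounds a disc on one side of the torus. Relative to this framing, ours makes $3$ turns along the meridian and $\ell$ turns along the longitude. Both numbers are odd, so the form equals $1$ on both curves and the Arf invariant is $1$. This proves~(iii). The same parity occurs in the quantization of Hopf solitons~\cite{KS}.
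\end{proof}

\section{Proof of the Main Result}
We use the normalization~\eqref{eq:norm}, in which $a\simeq\min\{1,\alpha\}$.

We begin with part~(i). After renaming $\eps$, we may assume $\delta\le c\,a^{3/2+3\eps}$ with $\eps<1/6$. Since $\bv\in C([0,T^*);L^\infty)$ and $\nabla\bv\in L^2_{\rm loc}([0,T^*);L^\infty)$,
\[
\limsup_{T\to0}Z(T)\lesssim\delta a^{-1/2}.
\]
So the hypotheses of Lemma~\ref{lem:boot} hold for small $T$. If $c$ is small, its conclusions improve them from $\eta$ to $\eta/2$. By continuity, they hold for all $T<T^*$ with $T\le1/a$. The bound on $Z$, a finite covering, and Lemma~\ref{lem:energy}~(i) exclude $T^*\le1/a$. Thus
\[
\|\bv(t)\|_\infty\lesssim\delta a^{-3/2}\quad\text{for }t\le1/a,\qquad\|\bv(1/a)\|_{H^2}\lesssim\delta\le ca.
\]

We have $\|\nabla\bm\|_\infty+\|\Delta\bm\|\lesssim\|\nabla\Delta\bm\|$ on $D$. For small $c$, estimate~\eqref{eq:H2} therefore gives
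\[
\frac d{dt}\|\Delta\bm\|^2+\frac a2\|\nabla\Delta\bm\|^2\le0\qquad\text{for }t\ge1/a.
\]
Hence $T^*=\infty$, and $\|\bm_t\|\le\|\Delta\bm\|$ decays exponentially. This yields convergence in $H^2$ to a constant. By~\eqref{eq:mass}, $\|\bv\|$ does not increase while $m_3\ge0$. So $\|\bv\|_\infty\lesssim\|\bv\|+\|\Delta\bm\|\lesssim\delta$ for all $t\ge1/a$.

The conditions for $\bm\in H^{k,2k}(D_T)$ are sufficient by Lemma~\ref{lem:local} with $l=2k-1$ and the equation. They are necessary because $\bm\in H^{k,2k}(D_T)$ implies $\partial_t^j\bm\in C([0,T];H^{2k-1-2j})$ for $j\le k-1$.

To bound the norm, put $\Lambda_l:=\|\bm\|_{H^l}$ and let constants depend on the quantities listed in the theorem. By~\eqref{eq:ell} and~\eqref{eq:H2}, $\Lambda_2$ and $\int\|\nabla\bm\|_\infty^2\,dt$ are bounded on an initial interval of controlled length. By the estimates above, they are then bounded on $[0,T]$. The functions $\bm_j:=\partial_t^j\bm$ satisfy the Neumann condition and
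\[
\bm_{j+1}=(a+b\,\bm\times{})\Delta\bm_j+\br_j.
\]
Here $\br_j$ is a sum of products of at least two spatial derivatives of $\bm$, of total order $2j+2$, with coefficients polynomial in $\bm$. By the Gagliardo--Nirenberg inequalities, such a product of total order $l\ge3$ has $L^2$-norm at most $C\|\nabla\bm\|_\infty\Lambda_{l-1}\lesssim\Lambda_l^{\beta}$ for some $\beta<1$. Repeated use of elliptic regularity thus gives
\[
\Lambda_{2k-1}\lesssim1+\|\nabla\bm_{k-1}\|,\qquad\Lambda_{2k}\lesssim1+\|\Delta\bm_{k-1}\|.
\]
Testing the equation for $j=k-1$ with $\Delta\bm_{k-1}$, we obtain
\[
\frac d{dt}\|\nabla\bm_{k-1}\|^2+a\|\Delta\bm_{k-1}\|^2\lesssim\|\nabla\bm\|_\infty^2\big(1+\|\nabla\bm_{k-1}\|^2\big).
\]
Gronwall's inequality bounds $\Lambda_{2k}$ in $L^2(0,T)$, and the equation bounds the time derivatives. This proves part~(i).

We turn to part~(ii). Fix $a\le a_0$, where $C_0a_0^{3/2}\le1/4$, and let $\bm_*=\Psi(u_*)$ be the solution from Lemma~\ref{lem:ring}. We may assume $B_{4r}\subset D$ for some $r\in(0,1)$. By part~(i), there is $\delta_0>0$ such that data on $D$ within $\delta_0$ of $\be$ give global solutions with values in $\SS^2_+$. Since $\bm_*-\be\in L^2(0,\infty;L^\infty)$, we can choose $T$, beyond the compact set in Lemma~\ref{lem:ring}~(ii), with $\|\bm_*(T)-\be\|_\infty<\delta_0/2$.

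Let $\chi$ be a cut-off equal to $1$ on $B_r$ and supported in $B_{2r}$. For large $\lambda$, consider the data
\[
\bm^0_s(x):=\Psi\big(s\,\chi(x)\,u_*(0,\lambda x)\big),\qquad0\le s\le1.
\]
They satisfy $\bm_s^0-\be\in C_c^\infty(B_{2r})$ and $\|\bm_s^0-\be\|_\infty\le C_0a^{3/2}$. Moreover, $\|\bm_s^0-\be\|_{H^1}\to0$ as $\lambda\to\infty$, uniformly in $s$. We claim that for every large $\lambda$, one of the corresponding solutions $\bm_s$ has a finite lifespan.

Suppose not. Then all $\bm_s$ are smooth on $[0,\infty)\times\overline D$ by Lemma~\ref{lem:local}, and they depend continuously on $s$ by Lemma~\ref{lem:stabD}. Let $\Omega:=[0,1]\times\overline B_{3r}$.

First, every $\bm_s$ maps $\partial\Omega$ into $\SS^2_+$. This is clear at $t=0$. By the energy identity,
\[
\sup_{t\le1}\|\bm_s(t)-\be\|_{H^1}\to0\qquad\text{as }\lambda\to\infty,
\]
uniformly in $s$. Outside $\overline B_{2r}$, all time derivatives of $\bm_s$ vanish at $t=0$. There, the constant $\be$ extends $\bm_s$ to a smooth solution for negative times. We can thus apply Lemma~\ref{lem:epsreg}, at the fixed scale $r/2$, at every point of the top and the side of $\Omega$. It shows that $\bm_s$ is uniformly close to $\be$ at these points.

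Second, $\bm_1$ is essential on $\Omega$. On $[0,T]\times\lambda D$, put $\tm:=\Psi(\chi(x/\lambda)u_*)$. Since $\bm_*-\be\in C([0,T];H^\infty)$, the map $\tm$ satisfies the bounds of Lemma~\ref{lem:stabD} uniformly in $\lambda$, and $\|\RR(\tm)\|_{L^1L^2}\to0$. Hence the rescaled solution $\bm_1(t/\lambda^2,x/\lambda)$ is uniformly close to $\tm$, and so to $\bm_*$, on $[0,T]\times\lambda D$. Consequently, $\bm_1$ is essential on $[0,T/\lambda^2]\times\overline B_{3r}$, and $\|\bm_1(T/\lambda^2)-\be\|_\infty<\delta_0$. By the choice of $\delta_0$, it stays in $\SS^2_+$ afterwards.

So $s\mapsto\bm_s|_\Omega$ is a homotopy from the constant map $\be$ to an essential map, and it keeps $\partial\Omega$ in $\SS^2_+$. This contradiction proves the claim and completes the proof of the theorem.\qed

\begin{remark}\label{rem:box}
If $D$ is a rectangular box, even reflection turns~\eqref{eq:llg} into a problem on a flat torus, and the proof above gives
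\[
c\,\alpha^{3/2}\le\delta_*(\alpha)\le C_0\,\alpha^{3/2}\qquad\text{for small }\alpha.
\]
Only two points change. First, the kernel of $e^{it\Delta}$, smoothly localized to frequency $K$, is bounded by $C\min\{K^3,|t|^{-3/2}\}$ for $|t|\le c/K$~\cite{BGT}. This bound has time integral $O(K)$, so the $TT^*$ argument gives Lemma~\ref{lem:strich} with $\eps=0$. Second, Green's formula has no boundary term, so the exponent $-3/2$ in~\eqref{eq:freq} becomes $-2$. Hence $Z_K\lesssim\delta a^{-3/2}\omega^{1/2}(1+\omega)^{-1}$, which is summable over $K$ without loss.
\end{remark}

\end{document}
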